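\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Mg}{\overline{\mathcal{M}}_g}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[The cotangent bundle of $\overline{\mathcal{M}}_g$]{Pointed Slope Inequalities and the Cotangent Bundle of $\overline{\mathcal{M}}_g$}
\date{}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For $g$ large and in every characteristic, we show that the bundle of $j$-forms on the moduli stack of stable curves is ample on every curve outside a fixed divisor, provided $j \geq Cg/\log g$. The case $j=3g-3$ is the bigness of the canonical class. The proof combines the divisors of Bakker and Grushevsky with sharp lower bounds for the smallest Harder--Narasimhan slopes of the pluricanonical bundles of a family of curves. These bounds come from an inequality on $\overline{\mathcal{M}}_{g,1}$.
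\end{abstract}

\maketitle

\section{Introduction}

Effective divisors on the moduli space of curves were first studied as a way to prove that its canonical bundle is positive. Harris, Mumford and Eisenbud used them to show that $\overline{M}_g$ is of general type for $g\geq 24$ \cite{HM} \cite{EH}, and Logan extended the method to pointed curves \cite{Logan}. Jensen asked whether the pointed Brill--Noether divisors used there give an extremal ray of the effective cone, and proved that they do in genus 3 and 4 \cite{Jensen}.

The subject has changed a great deal since then. We know that $\overline{M}_{16}$ is uniruled \cite{FV} and that $\overline{M}_{19}$ is of general type \cite{Farkas}. In large genus, Bakker and Grushevsky have shown that the least slope of an effective divisor has order $(\log g)^{-2}$ \cite{BG}. This is far smaller than the value $13/2$ that the canonical class requires, so one may hope for much stronger positivity. Let $\Mg$ be the moduli stack, and let $\Omega^j$ be its bundle of $j$-forms, with no poles allowed along the boundary.

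\begin{question}
For which $j$ is $\Omega^j$ ample on every curve that is not contained in some fixed proper closed subset of $\Mg$?
\end{question}

The logarithmic cotangent bundle is nef (see, for instance, \cite{AMP}), but this says nothing about $\Omega^j$. Over $\mathbb{C}$, a theorem of Campana and P\u{a}un \cite{CP} shows that quotient sheaves of $\Omega^j$ have pseudo-effective determinant once the canonical class is pseudo-effective. It does not control the restriction of $\Omega^j$ to an arbitrary curve or subvariety. Our main result answers the question for all but a vanishing proportion of the values of $j$.

\begin{theorem}\label{main}
There are absolute constants $C$ and $g_0$ with the following property. For $g\geq g_0$, over any algebraically closed field, there is a divisor $Z\subset\Mg$ containing the boundary such that, for every nonconstant map $\varphi: B\to\Mg$ from a smooth projective curve with $\varphi(B)\not\subset Z$:
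\begin{enumerate}
\item the bundle $\varphi^*\Omega^j$ is ample whenever $Cg/\log g\leq j\leq 3g-3$;
\item after a finite base change, there is an effective divisor $G$ of degree at most $Cg/\log g$ on the generic curve of the family such that the quadratic differentials vanishing on $G$ form an ample subbundle of $\varphi^*\Omega^1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{subvar}
Let $Y$ be a smooth projective variety, and let $\varphi:Y\to\Mg$ be generically finite onto its image, with $\varphi(Y)\not\subset Z$. Then every torsion-free quotient of $\varphi^*\Omega^1$ of rank at least $Cg/\log g$ has big determinant. In particular, if $\varphi$ is generically unramified and $\dim Y\geq Cg/\log g$, then $Y$ is of general type.
\end{corollary}

The main new ingredient holds in every genus. Let $f:X\to B$ be a family of stable curves of genus $g\geq2$ with smooth generic fiber. Write $\omega$ for the relative dualizing sheaf and $\kappa=\omega^2$. Every section satisfies Arakelov's pointed slope inequality $\psi\geq\kappa/(4g(g-1))$. We show that this inequality governs the bottom of the Harder--Narasimhan polygon of $f_*\omega^n$. Write $\mu_1\leq\mu_2\leq\cdots$ for the slopes of a vector bundle, as recalled in section 2.

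\begin{theorem}\label{slopes}
Let $n\geq2$ and $\kappa>0$. Suppose that $1\leq i\leq (n-1)(g-1)$. If the characteristic is $p>0$, suppose further that $i\leq (n-1-\frac1p)(g-1)$. Then
$$\mu_i(f_*\omega^n)\ \geq\ \frac{n-1+i}{4g(g-1)}\,\kappa .$$
In every genus and every characteristic other than 2, there is a family for which all of these inequalities are equalities.
\end{theorem}

The closest earlier result that we know is Szpiro's inequality \cite{Szpiro}, which concerns the one line bundle quotient of $f_*\omega^2$ given by the Kodaira--Spencer map. The case $n=2$, $i=1$ of Theorem \ref{slopes} halves his constant (Corollary \ref{szpiro}). The use of a vanishing theorem on the total space goes back to his argument, and the use of Harder--Narasimhan filtrations for fibered surfaces goes back to Xiao \cite{Xiao}. Equality is attained by jets along a subcanonical point. The same filtration was used by Yu and Zuo for the Hodge bundle of a Teichm\"uller curve \cite{YZ}.

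The proof studies the Zariski decomposition of $(n-1)\omega-\nu F$, where $F$ is a fiber. The pointed inequality bounds the degree of the negative part on $F$. A vanishing theorem then shows that the negative part accounts for all the slopes below $\nu$.

We do not settle Question 1 for $j<Cg/\log g$, nor do we address Jensen's question. Our statements concern the stack, so they apply to any variety that carries a family of stable curves. We make no claim about resolutions of the coarse space.

Section 2 collects the background on slopes and on surfaces. In section 3 we bound negative parts and prove the vanishing statement. Theorem \ref{slopes} is proved in section 4, and Theorem \ref{main} in section 5.

\section{Slopes and Zariski decompositions}

We work over an algebraically closed field of characteristic $p\geq0$. A \textbf{base change} is a finite surjective map $B'\to B$ of smooth projective connected curves. It need not be separable.

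Let $V$ be a vector bundle of rank $r$ on $B$. If $p=0$, we write $\mu_1(V)\leq\cdots\leq\mu_r(V)$ for the slopes of its Harder--Narasimhan filtration, each repeated according to rank. If $p>0$, the Harder--Narasimhan factors of the $e$-th Frobenius pullback of $V$ are strongly semistable for $e\gg0$ \cite{Langer}, and we use their slopes divided by $p^e$. The following facts are standard \cite{Hartshorne} \cite{Barton} \cite{RR}.
\begin{itemize}
\item Base change multiplies each $\mu_i$ by its degree.
\item $\mu_1(V)$ is the infimum of $\deg H/\deg(B'/B)$, over all base changes $B'\to B$ and all line bundle quotients $H$ of the pullback of $V$.
\item $V$ is ample if and only if $\mu_1(V)>0$.
\item $\mu_1(\bigwedge^jV)=\mu_1(V)+\cdots+\mu_j(V)$. In particular, this is a lower bound for the degree of a quotient of rank $j$.
\end{itemize}
If $W\subseteq V$ is a subsheaf of corank less than $i$, then
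\begin{equation}\label{minmax}
\mu_i(V)\geq\mu_1(W).
\end{equation}
Indeed, after Frobenius pullback if necessary, $V$ has a quotient of rank at least $i$ whose slopes are all at most $\mu_i(V)$, and $W$ maps nontrivially to this quotient.

Let $X\to B$ be a family of stable curves of genus $g$ with smooth generic fiber, and let $f:S\to B$ be its minimal resolution. The sheaf $\omega=\omega_{S/B}$ is the pullback of $\omega_{X/B}$, so $\kappa$ and $f_*\omega^n$ can be computed on $S$. We write $F$ for the class of a fiber, assume that $\kappa>0$, and put
$$m=\omega\cdot F=2g-2,\qquad \tau=\frac{\kappa}{m(m+2)}=\frac{\kappa}{4g(g-1)} .$$
After a base change, $S$ is replaced by the minimal resolution $S'$ of $S\times_BB'$. Line bundles on $S$ are pulled back to $S'$, and their direct images commute with this operation. The invariants $\kappa$, $\lambda$ and $\delta$ are multiplied by the degree. We rescale any auxiliary slope $\nu$ in the same way, without changing notation.

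A big $\Q$-divisor $M$ on $S$ has a \textbf{Zariski decomposition} $M=P+N$. Here $P$ is nef and big, the \textbf{negative part} $N$ is an effective $\Q$-divisor, and $P\cdot N=0$. We will use two further results.

\begin{theorem}\label{sakai}\cite{Sakai}
If $p=0$ and $A$ is a nef and big $\Q$-divisor on a smooth projective surface $S$, then $H^1(S,\OO_S(-\lceil A\rceil))=0$.
\end{theorem}

\begin{theorem}\label{bg}\cite[Theorem 1.1]{BG}
There is an absolute constant $C_0$ such that, over $\mathbb{C}$, the infimum of the rational numbers $s$ for which $s\lambda-\delta$ is effective on $\Mg$ is at most $C_0/(\log g)^2$.
\end{theorem}

\section{Negative parts}

We begin with the pointed slope inequality, in the form that we need. The argument is due to Arakelov \cite{Arakelov}; see also \cite{Szpiro}.

\begin{lemma}\label{hodge}
Let $D$ be a $\Q$-divisor on $S$, and let $k=D\cdot F$. Then
$$D^2\leq\frac{2k}{m}\,\omega\cdot D-\frac{k^2}{m^2}\,\kappa .$$
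If $D$ is effective, then $\omega\cdot D\geq k\tau$.
\end{lemma}

\begin{proof}
The class $D-\frac km\omega$ is orthogonal to $F$, so its square is at most zero by the Hodge index theorem. This is the first inequality.

For the second, we may assume that $D$ is an integral curve. If $D$ is vertical, then $\omega\cdot D\geq0$. If $D$ is a section, then $D^2=-\omega\cdot D$, and the first inequality gives $\omega\cdot D\geq\tau$. If $D$ is horizontal of degree $k$, base change to its normalization produces a section of $\omega$-degree $\omega\cdot D$ and multiplies $\tau$ by $k$.
\end{proof}

\begin{lemma}\label{half}
Let $M$ be a $\Q$-divisor on $S$ with $M^2>0$ and $M\cdot F>0$. Then $M$ is big, and its negative part satisfies $2N\cdot F<M\cdot F$.
\end{lemma}

\begin{proof}
Bigness follows from Riemann--Roch. Since $P\cdot N=0$, we have $(P-N)^2=M^2>0$ and $(P-N)\cdot P=P^2>0$. Thus $P-N=M-2N$ lies in the interior of the positive cone. By the Hodge index theorem, it has positive intersection with the nonzero nef class $F$.
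\end{proof}

We turn to the vanishing statement. Kodaira vanishing can fail on $S$ when $p>0$, but we only need classes to vanish on the geometric generic fiber, which we denote by $\Gamma$. The argument in that case is modeled on Tango's \cite{Tango}.

\begin{lemma}\label{vanish}
Let $M$ be a divisor on $S$, and let $N$ be an effective $\Q$-divisor such that $M-N$ is ample. Assume that the horizontal components of $N$ are sections, and let $G$ be the horizontal part of $\lfloor N\rfloor$. If $p>0$, assume that $p\,(M-2N)\cdot F>m$. Then the restriction map
$$H^1(S,\OO_S(G-M))\to H^1(\Gamma,\OO_\Gamma(G-M))$$
is zero.
\end{lemma}

\begin{proof}
If $p=0$, the map factors through $H^1(S,\OO_S(\lfloor N\rfloor-M))$, which vanishes by Theorem \ref{sakai}.

Let $p>0$. Increasing the coefficients of $N$ slightly changes neither $G$ nor the hypotheses, so we may assume that they lie in $\Z[1/p]$. For a large power $q$ of $p$, the divisor $q(N-M)$ is integral, and $H^1(S,\OO_S(q(N-M)))=0$ by Serre duality and Serre vanishing. Put $\Xi=(N-M)|_\Gamma$, so that $\lfloor\Xi\rfloor=(G-M)|_\Gamma$. Raising to the $q$-th power commutes with restriction to $\Gamma$. Hence every class restricted from $S$ is killed by the composition of the $p$-th power maps
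$$H^1(\Gamma,\OO(\lfloor\Xi\rfloor))\to H^1(\Gamma,\OO(\lfloor p\Xi\rfloor))\to\cdots\to H^1(\Gamma,\OO(\lfloor q\Xi\rfloor)).$$
It suffices to show that each of these maps is injective.

Let $r=p^e$ with $e\geq1$. A rational function on $\Gamma$ has zero differential exactly when it is a $p$-th power. We therefore have an exact sequence of sheaves of abelian groups
$$0\to\OO(\lfloor \tfrac rp\Xi\rfloor)\xrightarrow{\,u\mapsto u^p\,}\OO(\lfloor r\Xi\rfloor)\xrightarrow{\ d\ }\omega_\Gamma(\lfloor r\Xi\rfloor+R),$$
where $R$ is the reduced sum of the points at which the coefficient of $\lfloor r\Xi\rfloor$ is not divisible by $p$. Since $M$ is integral, $R\leq\lfloor rN|_\Gamma\rfloor$. The line bundle on the right thus has degree at most $m-r(M-2N)\cdot F$, which is negative. So the cokernel of the first map has no global sections, and the induced map on $H^1$ is injective.
\end{proof}

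The following proposition is the tool used in sections 4 and 5.

\begin{proposition}\label{tool}
Let $L$ be a line bundle on $S$ and $\nu$ a rational number. Suppose that $L-\nu F$ is big, with negative part $N$, and put $k=N\cdot F$. Assume that $L\cdot F>2k$ and, if $p>0$, that $p(L\cdot F-2k)>m$. Then, after a base change, there is an effective horizontal divisor $G$ with $G\cdot F\leq k$ such that
$$\mu_1\big(f_*(\omega\otimes L(-G))\big)\geq\nu .$$
\end{proposition}

\begin{proof}
Write the positive part as $P=A+E$, with $A$ ample and $E$ effective. For a small rational $t>0$, put $N'=N+tE$. Then $L-\nu F-N'=(1-t)P+tA$ is ample and $\lfloor N'\cdot F\rfloor=\lfloor k\rfloor$. The assumed inequalities continue to hold with $N'\cdot F$ in place of $k$.

These properties persist under base change, provided that we add to the pullback of $N'$ a suitable small effective $\Q$-divisor supported on the exceptional curves of $S'\to S\times_BB'$. This does not change the horizontal part. We may therefore assume that the horizontal components of $N'$ are sections. Let $G$ be the horizontal part of $\lfloor N'\rfloor$, so that $G\cdot F\leq k$, and let $W=f_*(\omega\otimes L(-G))$. Sections avoid the nodes of the fibers, so the formation of $G$ and of $W$ commutes with further base change.

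Suppose that $\mu_1(W)<\nu$. After a further base change, there is a line bundle quotient $W\to H$ with $\deg H<\nu$. By relative duality, $W^\vee$ is the quotient of $R^1f_*(L^{-1}(G))$ by its torsion subsheaf. The resulting nonzero section of $W^\vee\otimes H$ lifts to $R^1f_*(L^{-1}(G))\otimes H$, because a torsion sheaf on $B$ has no $H^1$. By the Leray spectral sequence, it lifts further to a class in
$$H^1(S,L^{-1}\otimes f^*H\otimes\OO_S(G))$$
whose restriction to $\Gamma$ is nonzero. On the other hand,
$$L-f^*H-N'\equiv(L-\nu F-N')+(\nu-\deg H)F$$
is ample. This contradicts Lemma \ref{vanish}.
\end{proof}

\section{Slopes of the pluricanonical bundles}

In this section we prove Theorem \ref{slopes}, starting with the inequality.

\begin{proposition}\label{lower}
For $n$ and $i$ as in Theorem \ref{slopes}, we have $\mu_i(f_*\omega^n)\geq(n-1+i)\tau$.
\end{proposition}

\begin{proof}
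Put $a=n-1$, and choose a rational number $\nu$ with $0<\nu<(a+i)\tau$. Since $i\leq a(g-1)$, we have $\nu<ag\tau=a\kappa/(2m)$. Hence $M=a\omega-\nu F$ satisfies
$$M^2=a^2\kappa-2am\nu>0 .$$
By Lemma \ref{half}, $M$ is big, and its negative part $N$ has degree $k=N\cdot F<am/2$.

We claim that $k<i$. We may assume that $k>0$. The equation $(M-N)\cdot N=0$ reads $\nu k=a\,\omega\cdot N-N^2$. Applying both parts of Lemma \ref{hodge}, we obtain
\begin{align*}
\nu k&\geq\Big(a-\frac{2k}{m}\Big)\,\omega\cdot N+\frac{k^2}{m^2}\,\kappa\\
&\geq\Big(a-\frac{2k}{m}\Big)k\tau+k^2\Big(1+\frac2m\Big)\tau\ =\ k(a+k)\tau .
\end{align*}
Thus $(a+k)\tau\leq\nu<(a+i)\tau$, which proves the claim.

If $p>0$, the hypothesis on $i$ gives $p(am-2k)>p(am-2i)\geq m$. Proposition \ref{tool} therefore applies to $L=\omega^a$. After a base change, it gives a subsheaf $f_*(\omega^n(-G))\subseteq f_*\omega^n$ with $\mu_1\geq\nu$. Its corank is at most $G\cdot F\leq k<i$. By (\ref{minmax}), $\mu_i(f_*\omega^n)\geq\nu$. Now let $\nu$ tend to $(a+i)\tau$.
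\end{proof}

Next we show that the bound is attained.

\begin{proposition}
If $p\neq2$, then for every $g\geq2$ there is a family with $\kappa>0$ such that $\mu_i(f_*\omega^n)=(n-1+i)\tau$ for all $n$ and $i$ as in Theorem \ref{slopes}.
\end{proposition}

\begin{proof}
Over $B=\mathbb{P}^1$, consider the family
$$y^2=x^{2g+1}+a_1x^{2g}+\cdots+a_{2g+1},$$
where $a_l$ is a general section of $\OO(2l)$, completed by the section $\sigma$ at infinity. Polynomials with a triple root form a locus of codimension 2, so every fiber is an irreducible stable curve. The generic fiber is smooth. The function $x^g/y$ is a local parameter along $\sigma$, and it shows that $\psi=\omega\cdot\sigma$ equals 1.

On every fiber, $dx/y$ has divisor $m\sigma$. Hence $\omega-m\sigma$ is numerically a multiple of $F$, and
$$0=(\omega-m\sigma)^2=\kappa-m(m+2)\psi .$$
Thus $\tau=\psi>0$. Since $i<(n-1)m$, Riemann--Roch shows that the jet map $f_*\omega^n\to f_*(\omega^n|_{i\sigma})$ is generically surjective. Its target is filtered by line bundles of degrees $n\psi,(n+1)\psi,\ldots,(n+i-1)\psi$. The image is therefore a quotient of rank $i$ and of degree at most $\sum_{l=1}^i(n-1+l)\tau$. This degree is at least $\mu_1+\cdots+\mu_i$, so Proposition \ref{lower} forces equality in every term.
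\end{proof}

This completes the proof of Theorem \ref{slopes}. Before moving on, we record its first case.

\begin{corollary}\label{szpiro}
Let $g\geq3$ and $\kappa>0$. Suppose that $B$ has genus $b$, that the family has $s$ singular fibers, and that its Kodaira--Spencer map is nonzero. Then, in every characteristic,
$$\kappa\leq2g(g-1)(2b-2+s).$$
\end{corollary}

\begin{proof}
The dual of the Kodaira--Spencer map is a nonzero map from $f_*\omega^2$ to a line bundle of degree $2b-2+s$. Hence $2\tau\leq\mu_1(f_*\omega^2)\leq 2b-2+s$.
\end{proof}

Szpiro's constant is $4g(g-1)$ \cite{Szpiro}. The corollary is of interest only for $p>0$, since Vojta obtained the constant $2g-2$ in characteristic zero \cite{Vojta}.

\section{The cotangent bundle of $\Mg$}

We now prove Theorem \ref{main}. Let $\pi$ be the universal curve over $\Mg$, and let $\Delta$ be the boundary. Recall from \cite{DM} and \cite{HM} that
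$$\Omega^1=\pi_*(\Omega_\pi\otimes\omega_\pi)\ \subset\ \Omega^1(\log\Delta)=\pi_*\omega_\pi^2 ,$$
and that both direct images commute with base change. Here $\Omega_\pi=I\cdot\omega_\pi$, where $I=(x,y)$ near a node with local equation $xy=u$.

Let $\varphi:B\to\Mg$ be the moduli map of a family as in section 2. We first prove two statements about $\varphi^*\Omega^1$ that involve only the numbers $\kappa$ and $\delta$.

\begin{proposition}\label{wedge}
If $g\geq7$ and $1\leq j\leq3g-3$, then
$$\mu_1(\varphi^*\Omega^j)\geq\frac{j^2}{56g^2}\,\kappa-\delta .$$
\end{proposition}

\begin{proof}
The determinant of the inclusion $\varphi^*\Omega^1\subset f_*\omega^2$ has divisor $\varphi^*\Delta$, of degree $\delta$. Diagonalizing the inclusion locally, we see that $\varphi^*\Omega^j$ contains $(\bigwedge^jf_*\omega^2)(-\varphi^*\Delta)$ as a subsheaf of full rank. By (\ref{minmax}),
$$\mu_1(\varphi^*\Omega^j)\geq\sum_{i=1}^j\mu_i(f_*\omega^2)-\delta .$$

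Put $h=\lfloor(g-1)/2\rfloor$. In every characteristic, Theorem \ref{slopes} applies with $n=2$ and $i\leq h$. Since the slopes are nondecreasing, $\mu_i(f_*\omega^2)\geq\min(i,h)\,\tau$ for all $i$. For $g\geq7$ we have $3g-3\leq6h+3\leq7h$, so $\min(i,h)\geq i/7$. The sum is therefore at least $j^2\tau/14\geq j^2\kappa/(56g^2)$.
\end{proof}

\begin{proposition}\label{schiffer}
Suppose that $\kappa>16\delta$. Then, after a base change, there is an effective divisor $G$ on the generic fiber, of degree at most $m\sqrt{\delta/\kappa}$, such that the quadratic differentials vanishing on $G$ form an ample subbundle of $\varphi^*\Omega^1$.
\end{proposition}

\begin{proof}
After a base change, every node of a fiber of $X\to B$ has local equation $xy=t^{2e}$ for some $e\geq1$. Its preimage in $S$ is a chain of $(-2)$-curves $\Theta_1,\ldots,\Theta_{2e-1}$. Let $E$ be the sum, over all nodes, of the divisors $\sum_l\min(l,2e-l)\,\Theta_l$. Then $E\cdot\Theta_e=-2$, and $E\cdot\Theta_l=0$ for $l\neq e$. Consequently
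$$E^2=-\delta,\qquad \omega\cdot E=F\cdot E=0 .$$

We claim that $f_*(\omega^2(-2E))\subseteq\varphi^*\Omega^1$. In the completed local ring of a node, a section of $\omega^2$ has the form
$$\Big(c_0(t)+\sum_{l>0}c_l(t)x^l+\sum_{l>0}c_{-l}(t)y^l\Big)\Big(\frac{dx}{x}\Big)^2 .$$
Along $\Theta_e$ we have $x=t^ez$ and $y=t^ez^{-1}$, where $z$ is a coordinate on $\Theta_e$. If the section vanishes to order $2e$ along $\Theta_e$, then $t^{2e}=xy$ divides $c_0(t)$. The section then lies in $I\cdot\omega^2$, which proves the claim.

Put $L=\omega(-2E)$ and $M=L-\nu F$, where $\nu>0$ is a small rational number. Then $M^2=\kappa-4\delta-2m\nu>0$. By Lemma \ref{half}, $M$ is big and its negative part $N$ has degree $k<m/2$. The equation $(M-N)\cdot N=0$ gives
$$(N+E)^2=\omega\cdot N-\nu k-\delta .$$
We compare this with Lemma \ref{hodge} for $D=N+E$, and find that
$$\frac{k^2}{m^2}\,\kappa\ \leq\ \frac{k^2}{m^2}\,\kappa+\Big(1-\frac{2k}m\Big)\,\omega\cdot N\ \leq\ \delta+\nu k .$$
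Hence $k\leq m\sqrt{\delta/\kappa}+m^2\nu/\kappa$. For $\nu$ small enough, it follows that $\lfloor k\rfloor\leq m\sqrt{\delta/\kappa}$ and that $k<m/4$. In particular, $p(m-2k)>m$ if $p>0$.

By Proposition \ref{tool}, after a base change there is an effective horizontal divisor $G$ of degree at most $\lfloor k\rfloor$ such that $f_*(\omega^2(-2E-G))$ is ample. Its saturation in $\varphi^*\Omega^1$ is ample by (\ref{minmax}), and this is the required subbundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{bg}, there are positive integers $a$ and $b$, with $s=a/b\leq2C_0/(\log g)^2$, such that $\lambda^{\otimes a}(-b\Delta)$ has a nonzero section over $\mathbb{C}$. The stack $\Mg$ is smooth and proper over $\Z$, with geometrically irreducible fibers \cite{DM}. By flat base change, the sections of this line bundle over $\Z$ form a nonzero free abelian group of finite rank. A primitive element is nonzero modulo every prime, so it defines a divisor over every field. Let $Z$ be the union of this divisor with $\Delta$.

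Choose $g_0\geq7$ so that $s<1/16$ for $g\geq g_0$, and put $C=\sqrt{224\,C_0}$. Let $\varphi:B\to\Mg$ be nonconstant, with image not contained in $Z$. Then $0\leq\delta\leq s\lambda$ on $B$. The class $r\lambda-\delta$ is ample for $r\gg0$ \cite{Knudsen}, so $\lambda>0$. It follows that
$$\kappa=12\lambda-\delta\geq\lambda>0\qquad\text{and}\qquad\delta\leq s\kappa .$$

If $j\geq Cg/\log g$, then $j^2/(112g^2)\geq s$. Proposition \ref{wedge} gives
\begin{equation}\label{uniform}
\mu_1(\varphi^*\Omega^j)\geq\frac{j^2}{112g^2}\,\kappa>0,
\end{equation}
which proves (1). Part (2) follows from Proposition \ref{schiffer}, because $m\sqrt{s}\leq Cg/\log g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{subvar}]
Let $Q$ be a torsion-free quotient of $\varphi^*\Omega^1$ of rank $j\geq Cg/\log g$. Choose a birational morphism $Y'\to Y$, with $Y'$ normal and projective, such that the pullback of $Q$ modulo torsion is a vector bundle $Q'$. Let $A$ be the pullback to $Y'$ of an ample class $r\lambda-\delta$. It is big because $\varphi$ is generically finite.

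On a curve in $Y'$ that does not map into $Z$, the degree of $A$ is at most $r\kappa$. The line bundle $\det Q'$ is a quotient of the pullback of $\Omega^j$. By (\ref{uniform}), the class
$$\det Q'-\frac{j^2}{112\,rg^2}\,A$$
has nonnegative degree on every such curve that is not contracted in $\Mg$. In particular, it is nonnegative on movable curves. It is therefore pseudo-effective, by \cite{BDPP} if $p=0$ and by \cite{FL} in general. Hence $\det Q'$ is big, and so is its pushforward $\det Q$.

If $\varphi$ is generically unramified, take $Q$ to be the image of $\varphi^*\Omega^1\to\Omega^1_Y$. This has rank $\dim Y$, so $K_Y-\det Q$ is effective and $K_Y$ is big.
\end{proof}

\end{document}
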